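\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Lie}{\operatorname{Lie}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title[The kernel of Howe's pairing]{The kernel of Howe's pairing into completed cohomology can be computed at the cusps}
\author{Claude}
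\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe paired overconvergent cusp forms with Verma modules to produce locally analytic vectors in the completed cohomology of the modular curve, and he determined the kernel of the pairing. We give a short proof of his theorem. The main point is that a unipotent matrix acts unipotently on Laurent tails but diagonally on $q$-expansions. In positive integral weight, this shows directly that a form contributing to the kernel extends to the whole modular curve. Beyond Scholze's results on the perfectoid modular curve and the description of its cusps by Tate curves, we use only the three circles inequality for a power series. The proof also covers weight one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note we reprove the main theorem of Howe \cite[Theorem A]{howe}, which realizes overconvergent cusp forms as highest weight vectors in completed cohomology (Theorem \ref{thm:main} below).

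Howe's proof has two parts. He shows that the highest weight vectors are non-zero by a computation in continuous group cohomology over a Serre--Tate disk. He then finds the kernel in weight $k\geq 2$ by a dimension count, which rests on Faltings's Hodge--Tate decomposition, Emerton's description of the locally algebraic vectors, and a study of Galois invariants. Pan \cite{pan} independently obtained more complete results by developing geometric Sen theory (cf.\ also Pilloni \cite{pilloni}). The application to Hodge--Tate--Sen weights has since received a direct proof \cite{pan-note}; our subject is the pairing itself.

The argument given here has two advantages:
\begin{enumerate}
\item It uses no Galois action, Sen theory or group cohomology, and neither the theorem of Faltings nor that of Emerton.
\item One observation proves both parts of the theorem, and the classical form in the second part is obtained by gluing two explicit sections.
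\end{enumerate}

\subsection{Summary of the construction and the main result}\label{ss:summary}
We keep the notation of \cite{howe}. Thus $X/\bbC_p$ is the compactified perfectoid modular curve of a fixed tame level $K^p$, $\calI$ is the ideal sheaf of its cusps, $\pi_\HT:X\to\bbP^1$ is the Hodge--Tate period map, and $\omega=\pi_\HT^*\calO(1)$. The upper triangular Borel $B$ fixes the point $0=[0:1]$, where $z=x/y$ is a coordinate. We write $X_{|z|\leq\epsilon}$ for the preimage of the disk $|z|\leq\epsilon$, and so on.

Let $\kappa:\bbZ_p^\times\to\bbC_p^\times$ be a continuous character and put $\lambda=\Lie\kappa$. When $\kappa(t)=t^k$ we write $\kappa=k$. There is an equivariant line bundle $\calO(\kappa)=\calO\cdot e_\kappa$ near $0$ (see \S\ref{ss:conventions}), with pullback $\omega^\kappa$. The spaces of overconvergent and of classical cusp forms are
\[ S_\kappa^\dagger=\varinjlim_{\epsilon\to0}H^0(X_{|z|\leq\epsilon},\omega^\kappa\otimes\calI)^\sm,\qquad S_k^\cl=H^0(X,\omega^k\otimes\calI)^\sm\subset S_k^\dagger, \]
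where $\sm$ denotes the vectors fixed by an open subgroup of $\GL_2(\bbZ_p)$.

Let $V_{\kappa^{-1}}$ be the space of meromorphic germs of sections of $\calO(\kappa^{-1})$ at $0$, modulo holomorphic germs. It is a Verma module, with basis $v_j=z^{-j}e_{\kappa^{-1}}$, $j\geq1$. For $\kappa=k\geq1$, the $v_j$ with $j\geq k$ span a submodule $V_{-k}'$, with quotient $H^1(\bbP^1,\calO(-k))$. Howe's pairing is
\begin{equation}\label{eq:pairing}
S_\kappa^\dagger\otimes V_{\kappa^{-1}}\to H^1(X,\calI)=\tilde H^1_{c,\bbC_p},\qquad Fe_\kappa\otimes ge_{\kappa^{-1}}\mapsto[Fg].
\end{equation}
Here $[\,\cdot\,]$ is the Mayer--Vietoris boundary map for $X=X_{|z|\leq\epsilon}\cup X_{|z|>0}$, with $\epsilon$ small, and $\tilde H^1_{c,\bbC_p}$ is compactly supported completed cohomology.

\begin{maintheorem}\label{thm:main}
The pairing \eqref{eq:pairing} takes values in the locally analytic vectors, and it commutes with $(\gl_2,B(\bbQ_p))$ and with the prime-to-$p$ Hecke operators.
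\begin{enumerate}
\item If $\lambda\notin\bbZ_{\geq1}$, it is injective.
\item If $\kappa=k\geq1$, its kernel is $S_k^\cl\otimes V_{-k}'$. The resulting injection on $S_k^\cl\otimes H^1(\bbP^1,\calO(-k))$ is the restriction of the cup product
\[ H^0(X,\omega^k\otimes\calI)\otimes H^1(\bbP^1,\calO(-k))\to H^1(X,\calI), \]
which commutes with $\GL_2(\bbQ_p)$ and the prime-to-$p$ Hecke operators.
\end{enumerate}
\end{maintheorem}

\begin{remark}
In \cite{howe}, part (2) is proved for $k\geq2$. The case $k=1$ costs nothing extra here; compare \cite[Theorem 5.4.6]{pan}.
\end{remark}

\subsection{The idea of the proof}
Let $f=Fe_\kappa$. If $[Fz^{-j}]=0$, then on the circle $|z|=\epsilon$ there is a unique decomposition $Fz^{-j}=\varphi_j+\psi_j$, where $\varphi_j$ extends to the inside and $\psi_j$ to the outside. By uniqueness, the $\varphi_j$ inherit the transformation laws of the $Fz^{-j}$, so they form Jordan chains for a unipotent element of $B$. This element is diagonal on $q$-expansions at the cusps over $0$, so the lower members of such a chain have zero $q$-expansion. Applied to $F/z$ and $F$, this gives $f=0$ if $\lambda\neq1$. Applied to the infinite chain $j\geq k$ in weight $k$, it gives $\varphi_k=0$ near $z=0$, and then $x^k\psi_k$ extends $f$ to all of $X$.

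The pairing, the covering by two disks, and the computation producing the factor $1-\lambda$ in Lemma \ref{lem:nonzero} are Howe's. Separating the eigenvalues on $q$-expansions is the idea behind Tate's normalized traces \cite{tate}. Lemma \ref{lem:qexp} is a form of Heuer's first $q$-expansion principle \cite[\S1.4]{heuer}, for which we give a direct proof. The closest precedent for the method is the work of Qiu \cite{qiu}, who uses Heuer's results to reprove Pan's theorem on the Fontaine operator. In particular, Lemma \ref{lem:diagonal} is an elementary relative of \cite[Proposition 3.2]{qiu}, which shows that the $q$-expansions of analytic vectors have finite level.

\subsection{Organization}
In \S\ref{sec:P1} we record some formulas on $\bbP^1$. In \S\ref{sec:modular} we state the results we quote about $X$ and prove three lemmas from them. In \S\ref{sec:pairings} we prove Theorem \ref{thm:main}.

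\section{Computations on $\bbP^1$}\label{sec:P1}

\subsection{Conventions}\label{ss:conventions}
The radii $\epsilon,\delta$ are always of the form $1/p^n$ with $n\geq1$. We put
\[ \nu_+(u)=\begin{bmatrix}1&u\\0&1\end{bmatrix},\qquad \nu_-(c)=\begin{bmatrix}1&0\\c&1\end{bmatrix},\qquad N_0=\nu_+(\bbZ_p), \]
and write $n_\pm\in\gl_2$ for the derivative of $\nu_\pm$ at $0$. Extend $\kappa$ analytically to a neighborhood of $\bbZ_p^\times$, and set $\kappa(p)=1$. Near $1$ we have $\kappa(t)=t^\lambda$, defined by the binomial series. A matrix $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ acts by
\begin{equation}\label{eq:action}
\gamma z=\frac{az+c}{bz+d},\qquad \gamma e_\kappa=\kappa(bz+d)e_\kappa .
\end{equation}
This defines an action of $B(\bbQ_p)$ on germs at $0$, and an action of small open subgroups of $\GL_2(\bbZ_p)$ on sections over a small disk. For $\kappa=k$ we identify $e_\kappa$ with $y^k$.\footnote{This identification twists the action of $\diag(p,p)$ by a scalar. The scalars for $k$ and $-k$ cancel in all of our tensor products.}

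\subsection{The Verma module}
For $\gamma$ close to the identity, \eqref{eq:action} gives
\begin{equation}\label{eq:tails}
\gamma(z^{-j}e_{\kappa^{-1}})=(az+c)^{-j}(bz+d)^{j-\lambda}e_{\kappa^{-1}}.
\end{equation}
The $\gl_2$-action on $V_{\kappa^{-1}}$ is the derivative of this formula. In particular, with $v_0=0$,
\begin{equation}\label{eq:verma}
\diag(1,0)\,v_j=-jv_j,\qquad n_-v_j=-jv_{j+1},\qquad n_+v_j=(j-\lambda)v_{j-1}.
\end{equation}

\section{Computations on modular curves}\label{sec:modular}

\subsection{Recollections}\label{ss:recollections}
We may assume that $K^p$ is a principal congruence subgroup of level at least $3$. Indeed, up to conjugation any tame level contains such a subgroup, normal and of finite index, and Theorem \ref{thm:main} descends by taking invariants under the finite quotient.

Besides the existence of $X$ and of the equivariant map $\pi_\HT$, we use the following facts. Write $\calI^+=\calI\cap\calO^+$, and write $J$ for the $j$-invariant.

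\subsubsection{Affinoids}\label{in:affinoids}
By \cite[Theorem 3.3.18]{scholze}, translated by powers of $\diag(p,1)$, the spaces $X_{|z|\leq\epsilon}$ and $X_{|z|\geq\epsilon}$ are affinoid perfectoid. Each is the preimage of an affinoid at finite level, functions from finite levels are dense in its ring of functions, and its boundary is strongly Zariski closed. Moreover, $\pi_\HT$ is invariant under the prime-to-$p$ Hecke correspondences.

The condition on the boundary passes to the rational subset $X_{|z|=\epsilon}$. It says that restriction of sections of $\calO^+$ to the affinoid perfectoid boundary is almost surjective. As $\calO^+$ is almost acyclic on affinoid perfectoids \cite[Theorem 6.3]{perfectoid}, $\calI^+$ is almost acyclic on these three spaces.

\subsubsection{Torsion cohomology}\label{in:torsion}
By \cite[Theorem 4.2.1]{scholze}, there are almost isomorphisms
\[ \tilde H^i_c(\bbZ/p^n)\otimes\calO_{\bbC_p}/p^n\cong H^i(X,\calI^+/p^n), \]
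compatible with change of $n$, with $\GL_2(\bbQ_p)$, and with Hecke operators. Here $\tilde H^i_c(\bbZ/p^n)$ is the colimit, over all levels at $p$, of the compactly supported cohomology of the open modular curves. It vanishes for $i=0$. For $i=1$, taking the limit of the left side over $n$ and inverting $p$ defines the Banach space $\tilde H^1_{c,\bbC_p}$.

\subsubsection{The ordinary locus}\label{in:ordinary}
A rank one point of $X$ lies over $\bbP^1(\bbQ_p)$ if and only if it does not have supersingular reduction \cite[Lemmas 3.3.6 and 3.3.19]{scholze}.

\subsubsection{The cusps}\label{in:cusps}
Let $D$ be the perfectoid open disk $|q|<1$. A function on $D$ is determined by its expansion $\sum\alpha_mq^m$, where $m\in\bbZ[1/p]_{\geq0}$. By the theory of the Tate curve, in the form \cite[Theorem 1.1]{heuer}, $X_{|J|>1}$ is a finite disjoint union of spaces $(\GL_2(\bbZ_p)\times D)/\bbZ_p$. Here $\bbZ_p$ acts on the first factor by translation through a conjugate of $N_0$, and on $D$ by multiplying each $q^m$ by a root of unity. The group $\GL_2(\bbZ_p)$ acts by translation from the other side, and $\pi_\HT(g,q)$ is a point of $\bbP^1(\bbQ_p)$ independent of $q$.

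We call the images of the $\{g\}\times D$ \emph{Tate disks}. They are permuted by $\GL_2(\bbZ_p)$, their union is $X_{|J|>1}$, and each lies over a single point of $\bbP^1(\bbQ_p)$.

\subsection{The Mayer--Vietoris sequence}
Consider the following Banach spaces, with their supremum norms:
\[ A^0_\epsilon=H^0(X_{|z|\leq\epsilon},\calI),\quad A^\infty_\epsilon=H^0(X_{|z|\geq\epsilon},\calI),\quad R_\epsilon=H^0(X_{|z|=\epsilon},\calI). \]

\begin{lemma}\label{lem:MV}
There is an equivariant identification $H^1(X,\calI)=\tilde H^1_{c,\bbC_p}$, and an exact sequence of Banach spaces
\[ 0\to A^0_\epsilon\oplus A^\infty_\epsilon\to R_\epsilon\to\tilde H^1_{c,\bbC_p}\to0 \]
whose first map is isometric. In particular, a global section of $\omega^k\otimes\calI$ that vanishes on $X_{|z|\leq\epsilon}$ is zero.
\end{lemma}

\begin{proof}
Let $d:L^0\to L^1$ be the \v{C}ech complex of $\calI^+$ for the cover by $X_{|z|\leq\epsilon}$ and $X_{|z|\geq\epsilon}$. By \ref{in:affinoids}, it computes $H^*(X,\calI)$ after inverting $p$, and modulo $p^n$ it almost computes $H^*(X,\calI^+/p^n)$.

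By \ref{in:torsion} for $i=0$, $d$ is almost injective modulo $p$. Thus $\|v\|<1$ and $\|dv\|<|p|$ imply $\|v\|\leq|p|$. Since $|\bbC_p^\times|$ is dense in the positive reals, rescaling shows that $d$ is isometric. Its image is then closed, so its cokernel is $p$-adically complete. By \ref{in:torsion} for $i=1$, the cokernel becomes $\tilde H^1_{c,\bbC_p}$ after inverting $p$.

Finally, if $s$ is a section as in the last assertion, then $s/x^k\in A^\infty_\epsilon$ maps to zero in $R_\epsilon$, so it is zero.
\end{proof}

This cover refines the one in \S\ref{ss:summary}. Hence $[Fg]$ is the image of $Fg\in R_\epsilon$ under the second map of the lemma.

\subsection{$q$-expansions}

\begin{lemma}\label{lem:diagonal}
Let $\varphi$ be a function on $X_{|z|\leq\epsilon}$, let $\gamma\in N_0$, and let $r\geq1$. If $(\gamma-1)^r\varphi$ vanishes on a Tate disk over $0$, then so does $(\gamma-1)\varphi$.
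\end{lemma}

\begin{proof}
By \ref{in:cusps}, some $\GL_2(\bbZ_p)$-conjugate of $N_0$ preserves the disk and scales each monomial $q^m$. This conjugate fixes $0\in\bbP^1$, so it is $N_0$. Write $\gamma q^m=\zeta_mq^m$, and let $\sum\alpha_mq^m$ be the expansion of $\varphi$. If $(\zeta_m-1)^r\alpha_m=0$, then $(\zeta_m-1)\alpha_m=0$.
\end{proof}

\begin{lemma}\label{lem:qexp}
Let $\varphi$ be a function on $X_{|z|\leq\epsilon}$. Suppose that, for all sufficiently small $c\in\bbQ_p$, the function $\nu_-(c)\varphi$ vanishes on every Tate disk over $0$. Then $\varphi$ vanishes on $X_{|z|\leq\delta}$ for some $\delta$.
\end{lemma}

\begin{proof}
Since $\nu_-(c)z=z+c$, we may shrink $\epsilon$ so that $\varphi$ vanishes on every Tate disk in $X_{|z|\leq\epsilon}$. Let $\Omega_\epsilon$ be the union of the $\GL_2(\bbZ_p)$-translates of $X_{|z|\leq\epsilon}$. This is a finite disjoint union, and we extend $\varphi$ to it by zero. Then $\varphi$ vanishes on $X_{|J|>1}$, and by \ref{in:affinoids} it is a uniform limit of functions from finite level.

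Choose a monic polynomial $h$ over $\calO_{\bbC_p}$ whose reduction has exactly the supersingular $j$-invariants as its roots, and put $w=1/h(J)$. At a rank one point, $|w|<1$ means $|J|>1$, and $|w|>1$ means supersingular reduction. By \ref{in:ordinary}, in the compact Hausdorff space of rank one points of $X$, the families $(X_{|w|\leq\rho})_{\rho>1}$ and $(\Omega_\delta)_\delta$ are nested compact neighborhoods shrinking to the same set. So every member of either family contains a member of the other. Fix $\rho_1>1$ with $X_{|w|\leq\rho_1}\subset\Omega_\epsilon$, and fix $\rho$ with $1<\rho<\rho_1$, both in $p^{\bbQ}$. It suffices to show that $\varphi$ vanishes on $X_{|w|\leq\rho}$.

Put $\rho_0=1/p$, and write $\rho=\rho_0^\theta\rho_1^{1-\theta}$ with $0<\theta<1$. Let $\|\cdot\|_t$ be the supremum over $|w|\leq t$. We claim that every function $g$ on $X_{|w|\leq\rho_1}$ coming from finite level satisfies
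\begin{equation}\label{eq:circles}
\|g\|_\rho\leq\|g\|_{\rho_0}^{\theta}\,\|g\|_{\rho_1}^{1-\theta}.
\end{equation}
For a power series $\sum\beta_mw^m$ this is clear, since its norm is $\max_m|\beta_m|t^m$. In general, $w$ is a finite flat map from the finite level curve to the projective line. So $g$ has a characteristic polynomial $T^e+g_1T^{e-1}+\dots+g_e$, whose coefficients are power series converging on $|w|\leq\rho_1$. Its roots at a point of this disk are the values of $g$ on the fiber. Hence $\|g\|_t=\max_i\|g_i\|_t^{1/i}$, and the claim follows.

The exponent $\theta$ does not depend on the level, so \eqref{eq:circles} passes to uniform limits and holds for $\varphi$. As $\|\varphi\|_{\rho_0}=0$, we get $\|\varphi\|_\rho=0$.
\end{proof}

\section{The pairing}\label{sec:pairings}

\subsection{Local analyticity and equivariance}\label{ss:equivariance}
Let $f=Fe_\kappa\in S_\kappa^\dagger$ be represented by a smooth section over $X_{|z|\leq\epsilon}$, so that $F\in A^0_\epsilon$. Put $K=1+p^nM_2(\bbZ_p)$, where $n$ is so large that $K$ fixes $f$, that $|p^n|<\epsilon$, and that $\kappa(t)^{\pm1}$ is given by its binomial series on $|t-1|\leq|p^n|$. Then $K$ preserves the cover in Lemma \ref{lem:MV}. The invariance of $f$ means $\gamma F=(bz+d)^{-\lambda}F$, so
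\begin{equation}\label{eq:key}
\gamma(Fz^{-j})=F\cdot(az+c)^{-j}(bz+d)^{j-\lambda}\qquad(\gamma\in K,\ j\geq0).
\end{equation}

The right side is a power series in $a-1,b,c,d-1$ that converges in $R_\epsilon$. The map $R_\epsilon\to\tilde H^1_{c,\bbC_p}$ is continuous and $K$-equivariant, so $[Fz^{-j}]$ is a locally analytic vector. Differentiating, comparing with \eqref{eq:tails}, and using $[F]=0$, we see that \eqref{eq:pairing} commutes with $\gl_2$. Continuity of \eqref{eq:pairing} is automatic, as its source is topologized as the colimit of its finite dimensional subspaces.

The group $B(\bbQ_p)$ preserves $X_{|z|>0}$ and the system of neighborhoods of $0$, so it commutes with \eqref{eq:pairing} by naturality of the boundary map. The prime-to-$p$ Hecke operators are composites of pullbacks and traces along maps over $\bbP^1$. They therefore act on the Mayer--Vietoris sequence and commute with multiplication by functions of $z$, so they also commute with \eqref{eq:pairing}.

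\subsection{Compatibility with the global cup product}\label{ss:cup}
Suppose that $\kappa=k\geq1$ and $f=Fy^k\in S_k^\cl$. The image of $v_j$ in $H^1(\bbP^1,\calO(-k))$ is represented by the \v{C}ech cocycle $z^{-j}y^{-k}$. Cup product with a global section is multiplication on cocycles, so the cup product of $f$ with this class is $[Fz^{-j}]$. Thus \eqref{eq:pairing} agrees with the global cup product on $S_k^\cl\otimes V_{-k}$, and the latter is equivariant by functoriality. For $j\geq k$, the section $z^{-j}y^{-k}=z^{k-j}x^{-k}$ is regular away from $0$, so \eqref{eq:pairing} kills $S_k^\cl\otimes V_{-k}'$.

\subsection{Proof of Theorem \ref{thm:main}}
It remains to bound the kernel. Let $f$, $F$, $\epsilon$ and $K$ be as in \S\ref{ss:equivariance}. By Lemma \ref{lem:MV}, the elements of $R_\epsilon$ with trivial class form the closed subspace $A^0_\epsilon\oplus A^\infty_\epsilon$, and the projection
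\[ P:A^0_\epsilon\oplus A^\infty_\epsilon\to A^0_\epsilon \]
is continuous and $K$-equivariant. From now on, put $u=p^n$ and $\gamma=\nu_+(u)\in K$. Then \eqref{eq:key} gives
\begin{equation}\label{eq:unipotents}
\gamma(Fz^{-j})=Fz^{-j}(1+uz)^{j-\lambda},\qquad \nu_-(c)(Fz^{-j})=F\cdot(z+c)^{-j}
\end{equation}
for $c\in p^n\bbZ_p$.

\begin{lemma}\label{lem:nonzero}
If $\lambda\neq1$ and $[Fz^{-1}]=0$, then $f=0$.
\end{lemma}

\begin{proof}
Put $\varphi=P(Fz^{-1})$. By \eqref{eq:unipotents}, $(\gamma-1)(Fz^{-1})$ lies in $A^0_\epsilon$, so it equals its projection $(\gamma-1)\varphi$. The cases $j=1$ and $j=0$ of \eqref{eq:unipotents} now give
\[ (\gamma-1)\varphi\equiv(1-\lambda)uF\quad\text{and}\quad(\gamma-1)^2\varphi\equiv0\pmod{zA^0_\epsilon}. \]
As $z$ vanishes on the Tate disks over $0$, Lemma \ref{lem:diagonal} shows that $F$ vanishes on them. Since $\nu_-(c)F=F$ for $c\in p^n\bbZ_p$, Lemma \ref{lem:qexp} gives $f=0$ in $S_\kappa^\dagger$.
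\end{proof}

\begin{lemma}\label{lem:classical}
If $\kappa=k\geq1$ and $[Fz^{-j}]=0$ for all $j\geq k$, then $f\in S_k^\cl$.
\end{lemma}

\begin{proof}
By hypothesis, $P$ is defined on $E=Fz^{-k}\cdot\bbC_p[z^{-1}]$. The element $\gamma$ fixes $Fz^{-k}$ and sends $z^{-1}$ to $z^{-1}+u$. The difference operator $Q(T)\mapsto Q(T+u)-Q(T)$ on polynomials is surjective and locally nilpotent. So $\gamma-1$ is surjective and locally nilpotent on $E$, and hence on $P(E)$. By Lemma \ref{lem:diagonal}, every element of $P(E)$ vanishes on the Tate disks over $0$.

Write $Fz^{-k}=\varphi+\psi$ with $\varphi\in A^0_\epsilon$ and $\psi\in A^\infty_\epsilon$. For $c\in p^n\bbZ_p$ we have $|c|<\epsilon$, so \eqref{eq:unipotents} and the continuity of $P$ give
\[ \nu_-(c)\varphi=P\big(F\cdot(z+c)^{-k}\big)=\sum_{i\geq0}\binom{-k}{i}c^i\,P(Fz^{-k-i}). \]
The series converges uniformly, and each term vanishes on the Tate disks over $0$. By Lemma \ref{lem:qexp}, $\varphi$ vanishes on $X_{|z|\leq\delta}$ for some $\delta\leq\epsilon$.

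The sections $f-x^k\varphi$ on $X_{|z|\leq\epsilon}$ and $x^k\psi$ on $X_{|z|\geq\epsilon}$ agree on the overlap. They glue to a section $s\in H^0(X,\omega^k\otimes\calI)$, which equals $f$ on $X_{|z|\leq\delta}$. If $\sigma$ lies in the open subgroup of $K$ preserving $X_{|z|\leq\delta}$, then $\sigma s-s$ vanishes there, so $\sigma s=s$ by Lemma \ref{lem:MV}. Thus $s\in S_k^\cl$, and its image in $S_k^\dagger$ is $f$.
\end{proof}

We can now conclude. The kernel of \eqref{eq:pairing} is stable under $\gl_2$, which acts trivially on $S_\kappa^\dagger$. By \eqref{eq:verma} the $v_j$ have distinct weights, so the kernel is $\bigoplus_{j\geq1}W_j\otimes v_j$, where
\[ W_j=\{Fe_\kappa\in S_\kappa^\dagger:[Fz^{-j}]=0\}. \]
Applying $n_-$ gives $W_j\subset W_{j+1}$, and applying $n_+$ gives equality unless $j+1=\lambda$.

If $\lambda\notin\bbZ_{\geq1}$, then every $W_j$ equals $W_1$, which is zero by Lemma \ref{lem:nonzero}. Suppose instead that $\kappa=k\geq1$. For $1\leq j<k$ we again have $W_j=W_1=0$. The $W_j$ with $j\geq k$ are all equal. They contain $S_k^\cl$ by \S\ref{ss:cup}, and they are contained in $S_k^\cl$ by Lemma \ref{lem:classical}. The kernel is therefore $S_k^\cl\otimes V_{-k}'$. Together with \S\ref{ss:equivariance} and \S\ref{ss:cup}, this proves Theorem \ref{thm:main}. \qed

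\begin{thebibliography}{9}

\bibitem{heuer}
B.~Heuer, \emph{Cusps and $q$-expansion principles for modular curves at infinite level}, Doc. Math. \textbf{27} (2022), 2385--2439.

\bibitem{howe}
S.~Howe, \emph{Overconvergent modular forms are highest weight vectors in the Hodge-Tate weight zero part of completed cohomology}, arXiv:2008.08029.

\bibitem{pan}
L.~Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi \textbf{10} (2022), e7.

\bibitem{pan-note}
L.~Pan, \emph{A note on some $p$-adic analytic Hecke actions}, J. Eur. Math. Soc. \textbf{27} (2025), 3297--3311.

\bibitem{pilloni}
V.~Pilloni, \emph{Faisceaux \'equivariants sur $\bbP^1$ et faisceaux automorphes}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{33} (2024), 1155--1213.

\bibitem{qiu}
T.~Qiu, \emph{The Fontaine operator at cusps of modular curves at infinite level}, arXiv:2606.03778.

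\bibitem{perfectoid}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\bibitem{scholze}
P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. (2) \textbf{182} (2015), 945--1066.

\bibitem{tate}
J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\end{thebibliography}

\end{document}
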